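\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\URT}{\mathrm{URT}}
\newcommand{\eps}{\varepsilon}

\title{A probabilistic approach to the undirected repetition threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An undirected repetition is a word $xvx'$ in which $x'$ is either $x$ or its reversal. Currie and Mol conjectured that the threshold for avoiding undirected repetitions on $k\geq 4$ letters is $(k-1)/(k-2)$, and they verified this for $k\leq 21$. We prove the conjecture for all the remaining values of $k$, and show that in these cases exponentially many words attain the threshold. The proof combines an explicit interleaving with a one-sided Local Lemma. We also complete the proof of a conjecture of Shur on the growth rates of power-free languages.
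\end{abstract}

\section{Introduction}

For a word $x$, let $|x|$ be its length and $x^R$ its reversal. An \emph{undirected repetition} is a word $xvx'$, where $x$ is nonempty, $v$ may be empty and $x'\in\{x,x^R\}$. Its \emph{excess} is $m=|x|$, its \emph{period} is $p=|xv|$ and its \emph{exponent} is $(p+m)/p$. We call it \emph{ordinary} if $x'=x$ and \emph{reversed} if $x'=x^R$. For instance, $12312$ and $12321$ both have exponent $5/3$. A word \emph{contains} a repetition if the repetition appears in it in consecutive positions.

The \emph{undirected repetition threshold} $\URT(k)$ is the infimum of the numbers $\beta$ such that some infinite word on $k$ letters contains no undirected repetition of exponent at least $\beta$.

The corresponding problem for ordinary repetitions goes back to Dejean~\cite{dejean}, who conjectured that the threshold is $k/(k-1)$ for $k\geq 5$. Her conjecture took almost forty years to prove. Pansiot~\cite{pansiot} introduced a binary encoding on which later proofs rely, Carpi~\cite{carpi} dealt with large alphabets, and the last cases are due to Currie and Rampersad~\cite{cr} and to Rao~\cite{rao}. For stronger versions of this theorem, see~\cite{cmr,tunev}.

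Currie and Mol~\cite{cm19,cm21} introduced the undirected threshold, showed that $\URT(3)=7/4$, and proposed the following analogue of Dejean's conjecture.

\begin{conjecture}[Currie and Mol~\cite{cm19,cm21}]\label{conj:cm}
For every $k\geq 4$,
$$
\URT(k)=\frac{k-1}{k-2}\;.
$$
\end{conjecture}

They proved that $\URT(k)\geq (k-1)/(k-2)$ for all $k\geq4$. They also proved equality for $4\leq k\leq 21$, using morphisms found and checked by computer~\cite{cm21}. To our knowledge, no case with $k\geq 22$ was known.

Above the threshold one asks how many words there are. Let $\alpha(k,\beta)$ be the exponential growth rate of the number of words on $k$ letters with no ordinary repetition of exponent at least $\beta$. We write $\beta^+$ in place of $\beta$ when only the exponents larger than $\beta$ are forbidden, and $\alpha^u$ in place of $\alpha$ when undirected repetitions are forbidden.

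\begin{conjecture}[Shur~\cite{shur}]\label{conj:shur}
For every fixed $n\geq 3$, as $k\to\infty$,
\begin{align*}
\alpha\left(k,\tfrac{n}{n-1}\right)&=k+1-n-\frac{n-1}{k}+O\left(\frac1{k^2}\right),\\
\alpha\left(k,\tfrac{n}{n-1}^+\right)&=k+2-n-\frac{n-1}{k}+O\left(\frac1{k^2}\right).
\end{align*}
\end{conjecture}

Shur obtained the upper bounds for exponents at least $9/8$, and Rosenfeld~\cite{rosenfeld} proved the lower bounds for every $n$.

We follow the approach that Perarnau~\cite{perarnau} used for consecutive patterns in permutations. There, the occurrences of a pattern are bad events arranged along a line. The probability of avoiding them is bounded from below with the one-sided Local Lemma of Peres and Schlag~\cite{ps}, and the finer estimates come from the ways in which two occurrences can overlap. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\geq 22$. For every $t\geq 1$, at least
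$$
\frac27\left(\frac74\right)^{t/(k-2)}
$$
words of length $t$ on $k$ letters contain no undirected repetition of exponent larger than $\frac{k-1}{k-2}$.
\end{theorem}

Together with the results of Currie and Mol, this settles their conjecture.

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj:cm} holds for every $k\geq 4$.
\end{corollary}

The obstacle to a direct use of the Local Lemma is that, at the threshold, any $k-2$ consecutive letters must be distinct. Only three letters are available at each step, so short repetitions are not rare events. We remove them by design. Almost half of the letters are repeated periodically, and the others are read from an auxiliary \emph{control word}. Every forbidden repetition then comes from one of a few kinds of repetition in the control word, and these are rare enough. The proof of Theorem~\ref{thm:main} uses neither a computer nor Dejean's theorem.

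Far from the threshold all the bad events are rare, and the approach gives matching bounds.

\begin{theorem}\label{thm:growth}
Fix $n\geq 3$. Let $(\beta,d)$ be either $\big(\frac n{n-1},\,k+1-n\big)$ or $\big(\frac n{n-1}^+,\,k+2-n\big)$. Then, as $k\to\infty$,
$$
\alpha(k,\beta)=d-\frac{n-1}{k}+O\left(\frac1{k^2}\right)
\qquad\text{and}\qquad
\alpha^u(k,\beta)=d-\frac{2n-3}{k}+O\left(\frac1{k^2}\right).
$$
In particular, Conjecture~\ref{conj:shur} holds.
\end{theorem}

Section~\ref{sec:control} applies the Local Lemma to control words. Section~\ref{sec:short} describes the interleaving and rules out short and reversed repetitions. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:growth} in Section~\ref{sec:growth}.

\section{A lower bound on the number of control words}\label{sec:control}

We need a form of the one-sided Local Lemma in which the bad events have different ranges. Its proof is the induction of Peres and Schlag~\cite{ps}. A counting form of the same induction was applied to power-free words by Rosenfeld~\cite{rosenfeld}.

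\begin{lemma}[One-sided Local Lemma]\label{lem:LLL}
Let $G_0\supseteq G_1\supseteq\cdots$ be events and let $0<\theta<1$. Suppose that for every $r\geq1$ there are events $A_{r,\ell}$ and numbers $p_{r,\ell}\geq0$, for $1\leq \ell\leq r$, such that
$$
G_{r-1}\setminus G_r\subseteq\bigcup_\ell A_{r,\ell}\;,\qquad
\Pr(A_{r,\ell}\cap G_{r-\ell})\leq p_{r,\ell}\Pr(G_{r-\ell})\;,
$$
and
\begin{equation}\label{eq:LLL}
\sum_\ell p_{r,\ell}\,(1-\theta)^{1-\ell}\leq\theta\;.
\end{equation}
Then $\Pr(G_r)\geq(1-\theta)\Pr(G_{r-1})$ for every $r\geq1$.
\end{lemma}

\begin{proof}
By induction on $r$, we have $\Pr(G_{r-\ell})\leq(1-\theta)^{1-\ell}\Pr(G_{r-1})$ for $1\leq\ell\leq r$. Since $G_{r-1}\subseteq G_{r-\ell}$,
$$
\Pr(G_{r-1})-\Pr(G_r)\leq\sum_\ell\Pr(A_{r,\ell}\cap G_{r-\ell})\leq\theta\Pr(G_{r-1})\;. \qedhere
$$
\end{proof}

Fix an integer $b\geq 13$. A \emph{control word} is a finite or infinite word $y=y_1y_2\cdots$ on $\{1,\dots,b+1\}$ that begins with $12\cdots b$ and in which any $b$ consecutive letters are distinct. For $r\geq b$, let $c_r$ be the letter missing from $y_{r-b+1}\cdots y_r$. For each $r>b$ there are exactly two choices for $y_r$. Following Pansiot~\cite{pansiot}, we record the choice by a bit $\eps_r$:
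\begin{equation}\label{eq:bits}
(y_r,c_r)=\begin{cases}(y_{r-b},\,c_{r-1})&\text{if }\eps_r=0,\\
(c_{r-1},\,y_{r-b})&\text{if }\eps_r=1.\end{cases}
\end{equation}
A control word is \emph{good} if it satisfies the following two conditions.
\begin{itemize}
\item[(G1)] No four consecutive bits are equal.
\item[(G2)] For every $i\geq1$, it contains no ordinary repetition with excess $b-1+i$ and period in $[2bi,\,2b(i+1))$.
\end{itemize}

The purpose of (G1) is to control the periods smaller than $2b$.

\begin{lemma}\label{lem:periods}
Let $y$ be a control word that satisfies {\rm (G1)}. Then, whenever the letters involved are defined,
\begin{enumerate}
\item $y_r=y_{r+b}$ does not hold for four consecutive values of $r$;
\item $c_r\neq c_{r+b}$;
\item if $b<j<2b$, then $y_r=y_{r+j}$ does not hold for three consecutive values of $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because $y_r=y_{r+b}$ means $\eps_{r+b}=0$.

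For the second part, (G1) gives a first index $r'\in[r+1,r+b]$ with $\eps_{r'}=1$. By~\eqref{eq:bits} we have $y_{r'}=c_r$, so $c_r$ is not missing from $y_{r+1}\cdots y_{r+b}$.

For the third part, suppose that $y_r=y_{r+j}$. This letter does not occur in between, since $j<2b$. Hence $\eps_{r+b}=1$ and $c_{r+b}=y_r$. The letter reappears at the next bit equal to $1$, so
$$
\eps_{r+b}=1,\qquad \eps_{r+b+1}=\dots=\eps_{r+j-1}=0,\qquad \eps_{r+j}=1\;.
$$
If $j\geq b+2$, this cannot hold for both $r$ and $r+1$, since the two statements disagree on $\eps_{r+b+1}$. If $j=b+1$, three consecutive values of $r$ give four consecutive ones.
\end{proof}

\begin{lemma}\label{lem:good}
For every $R\geq b$ there are at least $(7/4)^{R-b}$ good control words of length $R$.
\end{lemma}

\begin{proof}
Choose the bits independently and uniformly at random. Let $G_r$ be the event that $y_1\cdots y_r$ is good; it is certain for $r\leq b+3$. We check the hypotheses of Lemma~\ref{lem:LLL} with $\theta=1/8$. Events that are not specified are empty. For $r=b+4$, take $A_{r,1}$ to be the complement of $G_r$, which has probability $1/8$.

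Let $r\geq b+5$. If $G_{r-1}$ holds and (G1) fails at step $r$, then the event
$$
A_{r,4}=\{\eps_{r-4}\neq\eps_{r-3}=\eps_{r-2}=\eps_{r-1}=\eps_r\}
$$
occurs. Given $y_1\cdots y_{r-4}$, it has probability $p_{r,4}=1/16$.

For $i\geq1$ and $\ell=b-2+i\geq 12$, let $A_{r,\ell}$ be the event that $y_1\cdots y_r$ ends with an ordinary repetition of excess $\ell+1$ and period $j\in[2bi,2b(i+1))$. Condition on $y_1\cdots y_{r-\ell}$. The period must satisfy $y_{r-\ell}=y_{r-\ell-j}$. A letter occurs at most twice in $2b$ consecutive positions, so at most two values of $j$ remain. Each of them prescribes the next $\ell$ letters, and hence the next $\ell$ bits. Thus we may take $p_{r,\ell}=2\cdot 2^{-\ell}$.

These events cover $G_{r-1}\setminus G_r$, and the sum in~\eqref{eq:LLL} is at most
$$
\frac1{16}\left(\frac87\right)^3+\sum_{\ell\geq12}\left(\frac47\right)^{\ell-1}
=\frac{32}{343}+\frac73\left(\frac47\right)^{11}<0.094+0.005<\frac18\;.
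$$
Therefore $\Pr(G_R)\geq(7/8)^{R-b}$. Since there are $2^{R-b}$ control words of length $R$, the lemma follows.
\end{proof}

Taking overlaps into account is essential here. Four given bits are equal with probability $1/8$, and with $p_{r,4}=1/8$ condition~\eqref{eq:LLL} has no solution, because $\theta(1-\theta)^3\leq 27/256$. We gain a factor of two by counting only the first of several overlapping runs.

\section{Short and reversed repetitions}\label{sec:short}

Fix $k\geq22$ and set $N=k-2\geq 20$. A repetition of excess $m$ and period $p$ has exponent larger than $(k-1)/(k-2)$ exactly when
$$
p<Nm\;.
$$
In this section and the next, such a repetition is called \emph{forbidden}.

Let $s$ be the least odd integer with $2s\geq N$, and set
$$
D=2s-N\in\{0,1,2,3\},\qquad b=s+2,\qquad E=\{3i:\,1\leq i\leq D\}\;.
$$
Then $s\geq 11$, and $s\geq13$ if $D=3$. Hence $b\geq 13$ and $E\subseteq[3,s-4]$. For $0\leq a\leq s-1$, define
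$$
e(a)=\begin{cases}a/2&\text{if $a$ is even},\\ (a+b)/2&\text{if $a$ is odd}.\end{cases}
$$
The map $e$ is a bijection onto $\{0,1,\dots,b-1\}\setminus\{\frac{b-1}2,\,b-1\}$. Moreover, $e(s-1)=\frac{s-1}{2}$ and $e(s-2)=s$.

Let $y$ be any infinite control word, and take new letters $z_a$ for $a\in\{1,\dots,s-1\}\setminus E$. For $r\geq b$, \emph{row $r$} is the word
$$
c_r\;\;y_{r-e(0)}\;\;z_1\;\;y_{r-e(1)}\;\;z_2\;\;y_{r-e(2)}\;\cdots\;z_{s-1}\;\;y_{r-e(s-1)}\;,
$$
in which $z_a$ is omitted when $a\in E$. Let $w$ be the concatenation of rows $b,b+1,\dots$, and write $w(t)$ for its letter at position $t$. Each row has length $2s-D=N$, and $w$ uses $(b+1)+(s-1-D)=k$ letters. For example, if $k=22$, then row $r$ is
$$
c_r\,y_r\,z_1\,y_{r-7}\,z_2\,y_{r-1}\,y_{r-8}\,z_4\,y_{r-2}\,z_5\,y_{r-9}\,y_{r-3}\,z_7\,y_{r-10}\,z_8\,y_{r-4}\,z_9\,y_{r-11}\,z_{10}\,y_{r-5}\;.
$$

There are three types of positions. The first position of a row is a \emph{gate}, the position of a letter $z_a$ is a \emph{marker}, and the position of $y_{r-e(a)}$ in row $r$ is the \emph{slot} $(r,a)$. We will use the following facts, which are immediate from the definition.
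\begin{itemize}
\item[(P1)] Every neighbour of a gate or of a marker is a slot.
\item[(P2)] Two occurrences of the same letter $z_a$ are at a distance divisible by $N$.
\item[(P3)] The markers cut $w$ into blocks. After the first marker, each block is a single slot, two slots, or a \emph{gate block} of the form slot, gate, slot. Of two consecutive blocks, at least one is a single slot.
\end{itemize}

The next lemma describes how the letters move from one row to the next.

\begin{lemma}\label{lem:next}
The next occurrence of the letter $w(t)$ is at position $t+N+h(t)$, where $h(t)=0$ if $t$ is a marker, $h(t)\in\{0,1\}$ if $t$ is a gate, and $h(t)\in\{3,4\}$ if $t$ is a slot. Moreover,
\begin{equation}\label{eq:pairs}
h(t)-h(t+1)\notin\{0,2\}\qquad\text{for every } t\;.
\end{equation}
\end{lemma}

\begin{proof}
The letters $c_r,y_r,y_{r-1},\dots,y_{r-b+1}$ are distinct. Hence row $r$ consists of $N$ distinct letters, and the two letters that it misses are $y_{r-(b-1)/2}$ and $y_{r-(b-1)}$. This gives the claim for markers. It also gives the claim for gates, since $c_r\in\{c_{r+1},y_{r+1}\}$ by~\eqref{eq:bits}.

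Let $t$ be the slot $(r,a)$. If $a\leq s-3$, then $e(a+2)=e(a)+1$, so the letter reappears in the slot $(r+1,a+2)$. Thus
\begin{equation}\label{eq:h}
h(t)=4-|E\cap\{a+1,a+2\}|\in\{3,4\}\;.
\end{equation}
If $a=s-1$, the letter is $y_{r+1-(b-1)/2}$. It is missing from row $r+1$ and appears in the slot $(r+2,1)$, so $h(t)=4$. If $a=s-2$, the letter is $y_{r+2-b}$, which is also missing from row $r+1$. By~\eqref{eq:bits} it equals $c_{r+2}$ or $y_{r+2}$, so $h(t)$ is $3$ or $4$.

It remains to prove~\eqref{eq:pairs}. If $t$ is not a slot, then $t+1$ is a slot and the difference is negative. If $t$ is a slot and $t+1$ is a marker, the difference is $3$ or $4$. If $t+1$ is a gate, then $t$ is a slot $(r,s-1)$, so $h(t)=4$ and the difference is again $3$ or $4$. Finally, if both are slots, they are $(r,a-1)$ and $(r,a)$ with $a\in E$, and~\eqref{eq:h} gives $h(t)=3$ and $h(t+1)=4$.
\end{proof}

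\begin{lemma}\label{lem:short}
The word $w$ contains no forbidden repetition of excess $1$ or $2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:next}, equal letters are at distance at least $N$, which settles excess $1$. It also follows that equal letters at distance less than $2N$ are consecutive occurrences.

Consider a repetition of excess $2$ and period $p<2N$ that starts at position $t$. If it is ordinary, then $p=N+h(t)=N+h(t+1)$. If it is reversed, then $w(t+1)=w(t+p)$ gives $p-1=N+h(t+1)$. In this case $p+1\leq N+6<2N$, so $w(t)=w(t+p+1)$ gives $p+1=N+h(t)$. Both cases contradict~\eqref{eq:pairs}.
\end{proof}

The letter in a slot drifts forward with respect to the markers, and it needs several rows to come back near its starting point.

\begin{lemma}\label{lem:drift}
If $t$ is a slot, $1\leq j\leq5$ and $|\delta|\leq2$, then $w(t)\neq w(t+jN+\delta)$.
\end{lemma}

\begin{proof}
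Suppose that $t+jN+\delta$ is the $u$-th occurrence of $w(t)$ after position $t$. By Lemma~\ref{lem:next}, we have $jN+\delta=uN+H$ with $3\leq H\leq 4u$. Since $H>\delta$, it follows that $u\leq j-1\leq 4$. But then $H\geq N-2\geq18>4u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:reversed}
The word $w$ contains no forbidden reversed repetition.
\end{lemma}

\begin{proof}
Suppose that $xvx^R$ is one, with excess $m$ and period $p<Nm$. By Lemma~\ref{lem:short}, $m\geq3$.

If $x$ contains two markers, then by (P3) it contains two at some distance $g\leq4$. Their letters appear in $x^R$ in the opposite order, so (P2) gives $N\mid 2g$, which is impossible. Hence $x$ contains at most one marker, and (P3) gives $m\leq5$.

Suppose that $x$ contains one marker. Its letter reappears in $x^R$ at a distance $jN\leq p+m-1<6N$, so $1\leq j\leq5$. The marker has a neighbour in $x$, which is a slot. The letter in this slot reappears in $x^R$ at distance $jN\pm2$, against Lemma~\ref{lem:drift}.

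Suppose that $x$ contains no marker. Then $m=3$, and both $x$ and $x^R$ occupy gate blocks. Hence $p=jN$ with $j\in\{1,2\}$. The last position of $x$ is a slot whose letter reappears at distance $jN-2$, again against Lemma~\ref{lem:drift}.
\end{proof}

\section{A probabilistic proof of the Currie--Mol conjecture}\label{sec:proof}

So far the control word has been arbitrary. We now show that the remaining forbidden repetitions of $w$ can be read in $y$.

Number the slots from left to right, giving the number $\lambda=rs+a$ to the slot $(r,a)$. Let
$$
\varphi(\lambda)=r-e(a)\;,
$$
so that slot $\lambda$ holds the letter $y_{\varphi(\lambda)}$. Moving a slot forward by $j$ rows increases $\varphi$ by $j$.

\begin{lemma}\label{lem:phi}
The following statements hold.
\begin{enumerate}
\item $\varphi(\lambda+2)=\varphi(\lambda)-1$, unless $s$ divides $\lambda+2$.
\item For $i\geq1$, the values of $\varphi$ on any $bi$ consecutive slots include $b-1+i$ consecutive integers.
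\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=rs+a$. For $a\leq s-3$, the first part follows from $e(a+2)=e(a)+1$. For $a=s-1$, it follows from $e(1)=e(s-1)+2$. The case $a=s-2$ is the excluded one.

For the second part, consider $b$ consecutive slots, the last of which is in row $r$. Since $b=s+2$, they lie in rows $r$ and $r-1$, except possibly for the slot $(r-2,s-1)$. Since $0\leq e(a)\leq s$ and $e(s-1)=(s-1)/2$, their values of $\varphi$ lie in $[r-b+1,r]$. On the other hand, $2e(a)\equiv a$ and $s\equiv-2\pmod b$, so
$$
2\varphi(\lambda)\equiv-\lambda\pmod b\;.
$$
Thus these $b$ values are distinct, and they fill the interval $[r-b+1,r]$.

Now take $bi\geq b+(i-1)s$ consecutive slots. The groups of $b$ consecutive slots among them end in at least $i$ consecutive rows. The union of the corresponding intervals contains $b-1+i$ consecutive integers.
\end{proof}

\begin{lemma}\label{lem:transfer}
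If $y_1\cdots y_R$ is good, then the concatenation of rows $b,\dots,R$ contains no forbidden repetition.
\end{lemma}

\begin{proof}
Extend $y_1\cdots y_R$ arbitrarily to an infinite control word; this does not change rows $b,\dots,R$. By Lemmas~\ref{lem:short} and~\ref{lem:reversed}, we only need to exclude an ordinary repetition $xvx$ with excess $m\geq3$ and period $p<Nm$. Suppose that there is one.

If $x$ contains a marker, then $N\mid p$ by (P2). Otherwise both copies of $x$ occupy gate blocks, and again $N\mid p$. Write $p=jN$, so that $m\geq j+1$. Comparing the two copies of $x$, we get
\begin{equation}\label{eq:match}
y_{\varphi(\lambda)}=y_{\varphi(\lambda)+j}\qquad\text{for every slot $\lambda$ in the first copy of $x$}\;,
\end{equation}
and all these indices lie in $[1,R]$. By (P1), the first copy contains at least $\lfloor m/2\rfloor\geq j/2$ consecutive slots. Equal letters of $y$ are at distance at least $b$, so $j\geq b\geq 13$. In particular, there are at least seven such slots. We distinguish three cases.

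\emph{Case $j=b$.} If the first copy of $x$ contains the gate of row $r$, then $c_r=c_{r+b}$, against Lemma~\ref{lem:periods}(2). Otherwise it lies within one row. It then contains four slots $\lambda,\lambda+2,\lambda+4,\lambda+6$ of that row, on which $\varphi$ takes four consecutive values. Now~\eqref{eq:match} contradicts Lemma~\ref{lem:periods}(1).

\emph{Case $b<j<2b$.} Take six consecutive slots $\lambda,\dots,\lambda+5$ in the first copy. At most one of these numbers is a multiple of $s$. Hence one of the triples $\{\lambda,\lambda+2,\lambda+4\}$ and $\{\lambda+1,\lambda+3,\lambda+5\}$ contains no multiple of $s$. By Lemma~\ref{lem:phi}(1), $\varphi$ takes three consecutive values on that triple. Now~\eqref{eq:match} contradicts Lemma~\ref{lem:periods}(3).

\emph{Case $j\geq2b$.} Let $i=\lfloor j/(2b)\rfloor\geq1$. The first copy contains at least $j/2\geq bi$ consecutive slots. By Lemma~\ref{lem:phi}(2) and~\eqref{eq:match}, the word $y_1\cdots y_R$ contains an ordinary repetition with excess $b-1+i$ and period $j\in[2bi,2b(i+1))$. This contradicts (G2).
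\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=b-1+\lceil t/N\rceil$. For each good control word of length $R$, take the first $t$ letters of the concatenation of rows $b,\dots,R$. By Lemma~\ref{lem:transfer}, the resulting word contains no forbidden repetition.

This word contains all the rows before row $R$, and row $r$ contains $y_r$. So it determines $y_1\cdots y_{R-1}$, and it arises from at most two control words. By Lemma~\ref{lem:good}, the number of words obtained is at least
$$
\frac12\left(\frac74\right)^{\lceil t/N\rceil-1}\geq\frac27\left(\frac74\right)^{t/N}. \qedhere
$$
\end{proof}

For the remaining cases we use the following result.

\begin{theorem}[Currie and Mol~\cite{cm21}]\label{thm:cm}
For every $k\geq4$ we have $\URT(k)\geq(k-1)/(k-2)$, and equality holds for $4\leq k\leq21$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $k\geq22$. The words with no forbidden repetition form a set closed under taking prefixes, which is infinite by Theorem~\ref{thm:main}. By K\H{o}nig's lemma, some infinite word on $k$ letters contains no forbidden repetition. Hence $\URT(k)\leq(k-1)/(k-2)$. The rest is Theorem~\ref{thm:cm}.
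\end{proof}

Our construction does not replace the computations of Currie and Mol for small alphabets, since Lemmas~\ref{lem:drift} and~\ref{lem:transfer} need long rows. It also makes only one random choice per row, so we do not expect the bound in Theorem~\ref{thm:main} to be sharp.

\section{The growth rate far from the threshold}\label{sec:growth}

In this section $n\geq3$ is fixed, $k$ is large, and the implicit constants depend only on $n$. A repetition is now \emph{forbidden} if it is excluded by the definition of $\alpha(k,\beta)$ or of $\alpha^u(k,\beta)$, according to the case.

Let $q=n$ if $\beta=\frac n{n-1}$, and $q=n-1$ if $\beta=\frac n{n-1}^+$, so that $d=k-q+1$. Avoiding the forbidden repetitions of excess $1$ means that equal letters are at distance at least $q$. Call a word with this property \emph{admissible}. An admissible word of length at least $q-1$ has exactly $d$ admissible extensions by one letter.

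A forbidden repetition of excess $2$ in an admissible word is either ordinary with period in $[q,q+n-2]$ or, in the undirected case, reversed with period in $[q+1,q+n-2]$. We call the period together with the orientation its \emph{type}. The number of types is
$$
\nu=\begin{cases}n-1&\text{in the ordinary case},\\ 2n-3&\text{in the undirected case}.\end{cases}
$$
We must show that the growth rate is $d-\nu/k+O(k^{-2})$. In the ordinary case the lower bound is Rosenfeld's~\cite{rosenfeld}; we include the argument because it covers both cases. For the upper bound, the point is that the forbidden repetitions of excess $2$ are rarely close to another coincidence of letters.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Generate an admissible word by choosing each letter uniformly among the available ones. Let $G_r$ be the event that the first $r$ letters contain no forbidden repetition. For $\ell\geq2$, let $A_{r,\ell}$ be the event that they end with one of excess $\ell$. Given the first $r-\ell$ letters, the period and the orientation prescribe the last $\ell$ letters. So we may take
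$$
p_{r,2}=\nu d^{-2}\qquad\text{and}\qquad p_{r,\ell}=2n\ell\, d^{-\ell}\quad\text{for }\ell\geq3\;.
$$
For large $k$, condition~\eqref{eq:LLL} holds with $\theta=\nu d^{-2}+7nd^{-3}$. Each word of length $r$ has probability at most $d^{-r}$. By Lemma~\ref{lem:LLL}, the growth rate is at least $d(1-\theta)=d-\nu/k-O(k^{-2})$.

For the upper bound, let $V_t$ be the number of admissible words of length $t$ with no forbidden repetition of excess $2$. A letter that differs from the last $2n$ letters can always be appended to such a word, so
\begin{equation}\label{eq:ratio}
(k-2n)V_{t-1}\leq V_t\leq kV_{t-1}\;.
\end{equation}

Let $t\geq 2n+2$. Call a word counted by $V_{t-2}$ \emph{spread} if its last $2n$ letters are distinct. If a word is not spread, then for some $0\leq i<2n$ its letter at position $t-2-i$ equals one of the preceding $2n-1$ letters. By~\eqref{eq:ratio}, the number of such words is at most
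$$
\sum_{i=0}^{2n-1}V_{t-3-i}\cdot2n\cdot k^i=O\left(\frac{V_{t-2}}k\right).
$$

Take a spread word and one of the $\nu$ types, and append the two letters that complete a repetition of this type. Both letters are copied from the last $2n$ positions, which hold distinct letters. Hence the new word is admissible, and different types give different words. No forbidden repetition of excess $2$ ends at position $t-1$, since it would need an earlier copy of the letter at position $t-2$ within distance $2n-2$.

Each word obtained in this way is therefore one of the $dV_{t-1}$ admissible extensions of the words counted by $V_{t-1}$, and it is not counted by $V_t$. Using~\eqref{eq:ratio} once more,
$$
V_t\leq dV_{t-1}-\nu\left(1-O\left(\frac1k\right)\right)V_{t-2}
\leq\left(d-\frac\nu k+O\left(\frac1{k^2}\right)\right)V_{t-1}\;.
$$
Every word of length $t$ with no forbidden repetition is counted by $V_t$, so this proves the upper bound.
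\end{proof}

\end{document}
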